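\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\sF}{\mathcal F}
\newcommand{\sS}{\mathcal S}
\newcommand{\sL}{\mathcal L}
\newcommand{\sB}{\mathcal B}
\newcommand{\sK}{\mathcal K}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\begin{center}
{\large\bf Existence of a mean-field equilibrium with large uninsurable risks}\\[2ex]
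Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

Households can trade aggregate risk, but they must carry much of their individual risk themselves. We prove that a continuum of exponential investors in this situation has an equilibrium for every bounded endowment. No smallness, regularity or Markov assumption is needed. This solves the mean-field quadratic backward stochastic differential equation (BSDE) of Fujii and Sekine globally when the stocks span the common noise. The equilibrium is unique for a large class of endowments of arbitrary size, and for generic endowments. An explicit example has a continuum of equilibria. For Lipschitz endowments, we also show that the equilibria of finite economies converge to the mean-field equilibrium. The starting point is the diagonalizing linear transformation that Weston used for an economy with limited participation.

\section{Introduction}

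We study price formation in a large population of investors with exponential utility. Each investor's endowment depends on a common Brownian motion, which is traded, and on an individual Brownian motion, which is not. We prove that a market-clearing risk premium exists however large the endowments are and however the two sources of risk interact.

The effect of uninsurable income on asset prices is a classical subject; see Constantinides and Duffie~\cite{CD} and, for exponential preferences, Calvet~\cite{Cal} and Christensen and Larsen~\cite{CL}. Fujii and Sekine~\cite{FS} posed the continuous-time mean-field problem for general bounded endowments. They reduced it to a BSDE whose driver is quadratic in the martingale integrands and in their conditional expectations. They solved this equation for small endowments, and in an additive case where common and individual risks separate. Sekine~\cite{S1,S2} develops the model further. Horst, Schmidek and Zhang~\cite{HSZ} treat Radner equilibria with individual risk in a mean-field setting under smallness conditions that do not depend on the number of agents. To our knowledge, existence for general bounded endowments has remained open, even with one stock and one common Brownian motion. We settle it whenever the stocks span the common noise.

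We make four contributions. First, an equilibrium always exists. Second, it is unique under a condition that restricts only the dependence of the endowment on individual variables. Third, uniqueness fails without such a condition, and the exponent in our condition cannot be lowered. Finally, for Lipschitz endowments of any size, every equilibrium of the $N$-agent economy is within $O(N^{-1/2})$ of the mean-field equilibrium.

Quadratic BSDE systems may have no solution, as Frei and dos Reis~\cite{FdR} showed. Positive results use small data (Tevzadze~\cite{Tev}), a Markov structure (Xing and \v Zitkovi\'c~\cite{XZ}), or a diagonal or triangular driver (Hu and Tang~\cite{HT}, Jackson and \v Zitkovi\'c~\cite{JZ}). Wang~\cite{Wang} proves existence and generic uniqueness for a two-dimensional system from a differential game. Our equation is in effect a system with a continuum of components, coupled through its quadratic terms. We are not aware of a result on mean-field quadratic BSDEs that covers it; see \cite{Zhang,MF} for recent work.

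The key idea comes from Weston~\cite{Wes}. In a two-agent economy with limited participation, Weston found a linear combination of the unknowns that makes the coupled system diagonally quadratic, and then removed a truncation by a priori estimates. For us, the right combination is the population average of the certainty equivalents. It satisfies a scalar quadratic equation in which the individual equations enter only through their exposure to uninsurable risk. We show that this exposure is small on each of a sequence of stochastic intervals that can be chosen before the price is known. Working on such intervals is in the spirit of Delbaen and Tang~\cite{DT} and Frei~\cite{Frei}.

The number of intervals is finite on almost every path but is not bounded, so backward induction has no starting point. We pass through the pathwise cluster points of truncated equilibria instead. This step borrows the random subsequences of Kabanov and Stricker~\cite{KS} and the pointwise limit sets of Mertens and Parthasarathy~\cite{MP}. It ends with a Mittag-Leffler argument, like the one of Ingalls, Sontag and Wang~\cite{ISW} for differential inclusions.

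Section~\ref{sec:model} describes the economy, and Section~\ref{sec:main} states the main results. Section~\ref{sec:impl} discusses the pricing measure, applies the uniqueness criterion, and gives the example with many equilibria. Section~\ref{sec:proofs} holds the proofs.

\section{Model set-up}\label{sec:model}

Fix $T<\infty$. Let $(\Omega^0,\bP^0)$ be the $d_0$-dimensional Wiener space on $[0,T]$, with coordinate process $B$. Let $\Omega^1$ be the product of a Polish space of types and the $d_1$-dimensional Wiener space, with coordinates $(\vartheta,W)$. Under $\bP^1$, the Brownian motion $W$ is independent of the type $\vartheta$. Path spaces carry the supremum distance, and products carry the sum of the distances.

We work on $\Omega=\Omega^0\times\Omega^1$ with $\bP=\bP^0\otimes\bP^1$. The augmented filtrations of $B$ and of $(B,\vartheta,W)$ are $\bF^0$ and $\bF$, with conditional expectations $\E^0_\tau$ and $\E_\tau$. Stopping times take values in $[0,T]$. Processes that are $\bF^0$-progressive and stopping times of $\bF^0$ are called \emph{common}.

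We write $\sS^\infty$ for the bounded continuous adapted processes. For a progressive process $z$, we set
\[
[z]_{\sigma,\tau}:=\Big(\int_\sigma^\tau|z_t|^2dt\Big)^{1/2},\qquad
\|z\|_{\bmo}^2:=\sup_\tau\big\|\E_\tau[z]^2_{\tau,T}\big\|_\infty ,
\]
and write $z\in\bmo$ if this norm is finite. We abbreviate $[z]_{\sigma,\tau}$ to $[z]$ when the interval is clear. A common process has the same $\bmo$ norm in both filtrations.

\medskip\noindent{\bf The financial market.}
There is a bank account with zero interest, and there are $d_0$ stocks in zero net supply, driven by $B$ through an invertible common volatility matrix. The investment opportunities are described by the market price of risk, a common process $\lambda\in\bmo$. An exposure $\pi$ to $B$ produces the gain
\[
\Pi^\pi_t:=\int_0^t\pi_u\cdot(dB_u+\lambda_u\,du).
\]
The measure $\bQ^\lambda$ has density $\mathcal E(-\int\lambda\cdot dB)_T$.

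\medskip\noindent{\bf Economic agents.}
An agent has risk aversion $\alpha=\alpha(\vartheta)$ and receives an $\sF_T$-measurable endowment $I$ at time $T$. We put $G:=\alpha I$. The following assumption is in force throughout.

\begin{assumption}\label{asm}
The risk aversion $\alpha$ is bounded above and away from zero, and $|G|\le M$ for some constant $M>0$.
\end{assumption}

As in Hu, Imkeller and M\"uller~\cite{HIM}, an $\bF$-progressive $\pi$ is \emph{admissible} if $\E[\pi]_{0,T}^2<\infty$ and the family $\exp(-\alpha\Pi^\pi_\tau)$, indexed by stopping times, is uniformly integrable. The agent solves
\begin{equation}\label{eq:opt}
\sup_{\pi\text{ admissible}}\E\big[-\exp\big(-\alpha(\Pi^\pi_T+I)\big)\big].
\end{equation}
Initial wealth does not affect the optimizer, so we omit it.

\medskip\noindent{\bf Equilibrium.}
The population consists of copies of this agent that are independent given $B$. Aggregate demand is therefore an integral against $\bP^1$.

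\begin{definition}
A common process $\lambda\in\bmo$ is a \emph{mean-field equilibrium} if there is an admissible $\pi$ such that
\begin{enumerate}
\item \emph{Optimality:} $\pi$ solves \eqref{eq:opt};
\item \emph{Clearing:} $\int\pi_t\,d\bP^1=0$, $dt\otimes\bP^0$-a.e.
\end{enumerate}
\end{definition}

A bar denotes the population average weighted by risk tolerance:
\[
\ov\xi:=\int\kappa\,\xi\,d\bP^1,\qquad \kappa:=\frac{1/\alpha}{\E[1/\alpha]}.
\]

\section{Main results}\label{sec:main}

After multiplication by $-\alpha$, the equation of Fujii and Sekine reads
\begin{equation}\label{eq:mf}
dY=Z\cdot dB+V\cdot dW+\Big(\ov Z\cdot Z-\tfrac12|\ov Z|^2+\tfrac12|V|^2\Big)dt,\qquad Y_T=G.
\end{equation}
The linear substitution $Y=S+X-\ov X$, $Z=\lambda+\zeta-\ov\zeta$, with $S$ and $\lambda$ common, leads to the system
\begin{align}
dS&=\lambda\cdot dB+\tfrac12\Big(|\lambda|^2+\ov{|V|^2}\Big)dt, & S_T&=\ov G,\label{eq:S}\\
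dX&=\zeta\cdot(dB+\lambda\,dt)+V\cdot dW+\tfrac12|V|^2dt, & X_T&=G.\label{eq:X}
\end{align}
Equation \eqref{eq:X} depends on the price only through a change of measure. Equation \eqref{eq:S} does not contain the traded exposure $\zeta$ at all.

In the next result, the link between (i) and (ii) is due to \cite{FS}. We include a proof for completeness.

\begin{theorem}\label{thm:char}
For a common $\lambda\in\bmo$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\lambda$ is a mean-field equilibrium;
\item[(ii)] $\lambda=\ov Z$ for an $\sS^\infty\times\bmo$ solution of \eqref{eq:mf};
\item[(iii)] $\lambda$ is part of an $\sS^\infty\times\bmo$ solution of \eqref{eq:S}--\eqref{eq:X} with $S$ common.
\end{enumerate}
The solutions are determined by $\lambda$. The optimal strategy is $(\lambda-Z)/\alpha$, and the value of \eqref{eq:opt} is $-\E[e^{-Y_0}]$.
\end{theorem}

Our principal result needs nothing beyond Assumption~\ref{asm}.

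\begin{theorem}\label{thm:exist}
The BSDE \eqref{eq:mf} has an $\sS^\infty\times\bmo$ solution. Consequently, a mean-field equilibrium exists.
\end{theorem}

The equilibrium is adapted to $B$, so no additional randomization is used. For uniqueness, let $\sL_L$, $L\geq1$, be the set of measurable $g:\Omega\to[-M,M]$ such that $g(\omega^0,\cdot)$ is $L$-Lipschitz for each $\omega^0$. No regularity in $\omega^0$ is required.

\begin{theorem}\label{thm:unique}
There are constants $\delta,c>0$, depending only on $M,T,d_0,d_1$, with the following property. Let
\[
\Gamma(L):=\inf_{g\in\sL_L}\bP^0\big(\,\ov{|G-g|}>\delta\big).
\]
If $\liminf_{L\to\infty}e^{cL^2}\Gamma(L)=0$, then the mean-field equilibrium is unique.
\end{theorem}

Our last result concerns $N$ agents, defined on $\Omega^0\times(\Omega^1)^N$ with the product measure. Agent $i$ has risk aversion $\alpha_i=\alpha(\vartheta^i)$ and scaled endowment $G^i=G(\omega^0,\omega^i)$. Everyone observes $B$, the types, and $\mathbf W=(W^1,\dots,W^N)$, and the price may depend on all of these. Write $\langle x\rangle:=\sum_i\alpha_i^{-1}x^i/\sum_i\alpha_i^{-1}$. As in Kardaras, Xing and \v Zitkovi\'c~\cite{KXZ}, the Radner equilibria $\lambda^N$ are described by
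\begin{equation}\label{eq:N}
\begin{split}
dY^i&=Z^i\cdot dB+V^i\cdot d\mathbf W+\Big(\lambda^N\cdot Z^i-\tfrac12|\lambda^N|^2+\tfrac12|V^i|^2\Big)dt,\\
Y^i_T&=G^i,\qquad \lambda^N=\langle Z\rangle .
\end{split}
\end{equation}

\begin{theorem}\label{thm:N}
Suppose that $G$ is Lipschitz on $\Omega$. Then the mean-field equilibrium $\lambda$ is unique. There is a constant $C$ such that, for every $N$ and every $\sS^\infty\times\bmo$ solution of \eqref{eq:N},
\[
\E\int_0^T|\lambda^N_t-\lambda_t|^2dt\le \frac CN .
\]
\end{theorem}

\begin{remark}[Scope]
Fujii and Sekine also allow fewer stocks than common Brownian motions. We do not treat that case. It contains the finite-agent problem of \cite{KXZ}, which is present even without individual noise. Likewise, Theorem~\ref{thm:N} estimates all solutions of \eqref{eq:N} but does not construct them. For the solvability of such finite systems with Markovian data, see \cite{XZ}.
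\end{remark}

\section{Equilibrium implications}\label{sec:impl}

\subsection{Comparison with the Pareto efficient economy}

If all risks could be traded, the pricing density would be proportional to $\exp(-\ov G)$. Integrating \eqref{eq:S} shows that in our economy
\[
\frac{d\bQ^\lambda}{d\bP}=\exp\Big(S_0-\ov G+\frac12\int_0^T\ov{|V_t|^2}\,dt\Big).
\]
Aggregate states with much uninsurable risk are expensive, as in \cite{CD,CL}. Here $V$ is the individual volatility of a certainty equivalent, and it depends on the price. This feedback is the source of the multiplicity in Section~\ref{sec:example}.

\subsection{Endowments with a unique equilibrium}

Suppose that the functions $G(\omega^0,\cdot)$ all lie in one compact subset of $L^1(\bP^1)$. They then have a finite $\delta$-net of Lipschitz functions bounded by $M$, so $\Gamma(L)=0$ for large $L$. Hence the equilibrium is unique. This covers $I=f(\omega^0,\xi(\omega^1))$ for any random vector $\xi$ and any bounded measurable $f$ that is equicontinuous in its second argument. By Helly's theorem, it also covers real $\xi$ and bounded $f$ monotone in its second argument, such as a job loss triggered at an aggregate threshold.

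Uniqueness is also generic. Give $\{G:|G|\le M\}$ the complete $L^1(\bP)$ metric. The set
\[
\bigcap_{n\ge1}\ \bigcup_{L\ge n}\big\{G:\dist(G,\sL_L)<e^{-cL^2}/L\big\}
\]
is a dense $G_\delta$, because it contains $\bigcup_L\sL_L$. By Markov's inequality, Theorem~\ref{thm:unique} applies to all of its elements.

\subsection{A continuum of equilibria}\label{sec:example}

Take one type, $\alpha=1$ and $d_0=d_1=1$. Choose $0=t_0<t_1<\cdots$ with $t_k\uparrow T$, and let $s_k$ be the midpoint of $[t_k,t_{k+1}]$. Put $r:=1/(2\cosh4)$. Let $\xi_k$ be the sign of $W_{s_k}-W_{t_k}$, and let $A_k\in\sigma(B_{t_{k+1}}-B_{s_k})$ have probability $1-r$. With $\nu$ the first $k\geq0$ for which $A_k$ occurs, set
\[
G:=8\,\xi_\nu .
\]
Each agent receives $\pm8$ with equal probabilities, independently of $B$. The common noise affects only when she learns the outcome.

The function $f(q):=q/(q+r\cosh 8q)$ satisfies
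\[
f(\tfrac12)=\tfrac12,\qquad f'(\tfrac12)=\tfrac12-2\tanh4<-1 .
\]
Its local inverse at $\frac12$ is a contraction. Thus every $q_0$ near $\frac12$ starts a sequence in $(\frac14,\frac34)$ with $q_k=f(q_{k+1})$. Set
\[
u_k:=(1-r)/q_k,\qquad v_k:=u_k\cosh 8q_k .
\]
The recursion is equivalent to $u_k=1-r+rv_{k+1}$.

On $\{\nu\ge k\}$, let $a_t:=\bP(A_k\,|\,\sF^0_t)$ and $n_t:=a_t+(1-a_t)v_{k+1}$, and define
\[
Y_t:=\begin{cases}
-\log\big(u_k\,\E_t[e^{-8q_k\xi_k}]\big), & t\in[t_k,s_k],\\[2pt]
-\log n_t+8\,\xi_k\,a_t/n_t, & t\in[s_k,t_{k+1}].
\end{cases}
\]
Set $Y=G$ after $t_{\nu+1}$. The two formulas agree at $s_k$, and $Y_{t_k}=-\log v_k$. At $t_{k+1}$ the value is $8\xi_k$ on $A_k$ and $-\log v_{k+1}$ off $A_k$. So $Y$ is continuous and bounded.

On $[t_k,s_k]$, we have $Z=0$ and $e^{-Y}$ is a martingale, which gives \eqref{eq:mf}. On $[s_k,t_{k+1}]$, write $dn=-n\lambda\,dB$. Since $a$ is a martingale, $d(a/n)=b\,(dB+\lambda\,dt)$ for a common $b$. Then $V=0$, $Z=\lambda+8\xi_kb$ and $\ov Z=\lambda$, and the drift of $Y$ is $\lambda Z-\frac12\lambda^2$. So \eqref{eq:mf} holds there too. At each stage, $Y$ is a smooth function of a bounded martingale, with bounds uniform in $k$. The conditional expected number of remaining stages is bounded. Hence $Z,V\in\bmo$.

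By Theorem~\ref{thm:char}, each $q_0$ gives an equilibrium with expected utility $-v_0$. Since $v_0$ is strictly increasing in $q_0$ near $\frac12$, there is a continuum of equilibria, and they are Pareto ranked.

Finally, let $t_{k+1}-t_k$ be proportional to $(k+1)^{-\gamma}$, where $\gamma>1$. On $\{\nu=k\}$, let $g$ be $\frac L2(W_{s_k}-W_{t_k})$ truncated at $\pm8$. Then $g\in\sL_L$ and $\ov{|G-g|}\le C(\nu+1)^{\gamma/2}/L$. As $\nu$ is geometric, $\Gamma(L)\le C'\exp(-c'L^{2/\gamma})$. Therefore $L^2$ cannot be replaced by a lower power of $L$ in Theorem~\ref{thm:unique}.

\section{Proofs}\label{sec:proofs}

Until we turn to the $N$-agent economy, we replace $\bP^1$ by $\kappa\bP^1$. This changes only the law of the type and leaves $\E_\tau$ unchanged. The bar becomes conditional expectation given $B$. For square-integrable integrands, it maps $\int Z\cdot dB$ to $\int\ov Z\cdot dB$ and $\int V\cdot dW$ to zero. By Jensen's inequality, it does not increase $\bmo$ norms.

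We use three known facts.
\begin{enumerate}
\item[(F1)] (Kazamaki~\cite[Chapters 2 and 3]{Kaz}.) If $\|\beta\|_\bmo\le K$, then the stochastic exponential of $\int\beta\cdot d(B,W)$ is a martingale and satisfies a reverse H\"older inequality. The $\bmo$ norm under the resulting measure is equivalent to the original one. The exponent and constants depend only on $K$. If $K\le1$, then $\E_\sigma\exp(\frac12[\beta]_{\sigma,T}^2)\le2$.
\item[(F2)] (Delbaen and Tang~\cite[Section 1]{DT}.) For $q\ge2$, continuous adapted $y$ and progressive $z$, on any interval $[\sigma,\tau]$,
\[
\E_\sigma[y\beta]^q\le C_q\|\beta\|_\bmo^q\,\E_\sigma\sup|y|^q,\qquad
\E_\sigma\Big(\int_\sigma^\tau|\beta||z|\,dt\Big)^q\le C_q\|\beta\|_\bmo^q\,\E_\sigma[z]^q .
\]
In particular, $\E[\beta]^q_{\sigma,T}\le C_q\|\beta\|_\bmo^q\,\bP(\sigma<T)$.
\item[(F3)] For $\lambda\in\bmo$, equation \eqref{eq:X} with any bounded terminal value at a stopping time has a unique $\sS^\infty\times\bmo$ solution. This is the scalar theory of Kobylanski~\cite{Kob}, in the form for continuous filtrations of Morlais~\cite{Mor}, applied under $\bQ^\lambda$.
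\end{enumerate}
For fixed $\lambda$, the difference of two solutions in (F3) is a martingale under an equivalent measure, by (F1). In particular, $|X|\le M$ if the terminal value is bounded by $M$. The $\bQ^\lambda$-drift of $e^{-2X}$ is $e^{-2X}(2|\zeta|^2+|V|^2)$. So the $\bmo$ norms of $\zeta$ and $V$ are bounded in terms of $M$ and $\|\lambda\|_\bmo$. We write $(X^\lambda,\zeta^\lambda,V^\lambda)$ for the solution with $X_T=G$, and $X^{\lambda,g}$ when $X_T=g$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{Optimality.} The process $H_t:=\frac12\E^{\bQ^\lambda}_t[\lambda]^2_{t,T}$ is common, and it is bounded by (F1). It satisfies $dH=\eta\cdot(dB+\lambda dt)-\frac12|\lambda|^2dt$, and It\^o's formula for $H^2$ gives $\eta\in\bmo$. Thus $Y=X^\lambda+H$ is the unique $\sS^\infty\times\bmo$ solution of
\begin{equation}\label{eq:ind}
dY=Z\cdot dB+V\cdot dW+\Big(\lambda\cdot Z-\tfrac12|\lambda|^2+\tfrac12|V|^2\Big)dt,\qquad Y_T=G .
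\end{equation}
For admissible $\pi$, the process $R:=-\exp(-\alpha\Pi^\pi-Y)$ is of class (D) and has drift $\frac12R\,|\alpha\pi+Z-\lambda|^2\le0$. Hence $\E R_T\le\E R_0$, with equality exactly when $\pi=(\lambda-Z)/\alpha$. For this $\pi$, the ratio $R/R_0$ is the stochastic exponential of $-\int\lambda\cdot dB-\int V\cdot dW$. So this $\pi$ is admissible by (F1), and it is the unique optimizer.

\emph{Clearing.} The optimizer clears the market if and only if $\lambda=\ov Z$. This proves that (i) and (ii) are equivalent.

\emph{The transformation.} Under (ii), we have $V=V^\lambda$, and averaging \eqref{eq:mf} shows that $S=\ov Y$ solves \eqref{eq:S}. Under (iii), we have $d\ov X=\ov\zeta\cdot(dB+\lambda dt)+\frac12\ov{|V|^2}dt$. Then $Y=S+X-\ov X$ solves \eqref{eq:ind} with $Z=\lambda+\zeta-\ov\zeta$, and $\ov Z=\lambda$.
\end{proof}

The next estimate is of a standard type.

\begin{lemma}\label{lem:lin}
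For each $K$ there are $p>2$ and $C$ with the following property. Suppose that $y\in\sS^\infty$, $z\in\bmo$, $\|\beta\|_\bmo\le K$, and $dy=z\cdot d(B,W)+(\beta\cdot z+f)\,dt$ on $[\sigma,\tau]$. Then, on this interval,
\[
\E_\sigma\big(\sup|y|^p+[z]^p\big)\le C\,\E_\sigma\Xi^p,\qquad \Xi:=|y_\tau|+\int_\sigma^\tau|f|\,dt .
\]
\end{lemma}

\begin{proof}
We may multiply $y,z,f$ by the indicator of a set in $\sF_\sigma$, so it is enough to treat unconditional expectations. A change of measure and (F1) give $|y_t|\le C(\E_t\Xi^{q})^{1/q}$ for some $q=q(K)>1$. With $p=2q$, Doob's inequality bounds $y^*:=\sup|y|$. It\^o's formula for $y^2$ gives
\[
\tfrac12[z]^2\le (y^*)^2+2y^*\Xi+2[y\beta]^2+2\Big|\int_\sigma^\tau y\,z\cdot d(B,W)\Big| .
\]
Take $L^{p/2}$ norms. The third term is controlled by (F2). By the Burkholder--Davis--Gundy inequality, the last has norm at most $C\|y^*\|_p\|[z]\|_p$, and Young's inequality finishes the proof.
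\end{proof}

Let $\sB$ be the set of common $\lambda$ with $\|\lambda\|^2_\bmo\le16M+2$. Fix $K$ so large that $\|\lambda\|_\bmo+\|\zeta\|_\bmo+\|V\|_\bmo\le K$ for all solutions in (F3) with $\lambda\in\sB$ and terminal value bounded by $M$. Fix the corresponding $p$. In the following lemmas, constants depend only on $M,d_0,d_1$. The symbol $\Delta$ denotes the difference of an unprimed and a primed quantity.

\begin{lemma}\label{lem:stab}
There is a constant $C_1\geq 1$ such that the following hold for $\lambda,\lambda'\in\sB$ and common stopping times $\sigma\le\tau$.
\begin{enumerate}
\item[(a)] If $X,X'$ are solutions as in (F3) for $\lambda,\lambda'$, bounded by $M$, then on $[\sigma,\tau]$,
\begin{equation}\label{eq:E1}
|\Delta X_\sigma|^p+\E_\sigma[\Delta V]^p\le C_1\E_\sigma\big(|\Delta X_\tau|^p+[\Delta\lambda]^p\big).
\end{equation}
\item[(b)] Let $V,V'\in\bmo$ be any processes that both satisfy
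\begin{equation}\label{eq:small}
\Big\|\big(\ov{|V|^2}\big)^{1/2}\,1_{(\sigma,\tau]}\Big\|_\bmo\le\eps .
\end{equation}
If $(S,\lambda,V)$ and $(S',\lambda',V')$ follow the dynamics \eqref{eq:S} on $[\sigma,\tau]$, with $S,S'$ bounded and common, then
\begin{equation}\label{eq:E2}
|\Delta S_\sigma|^p+\E^0_\sigma[\Delta\lambda]^p\le C_1\E^0_\sigma\big(|\Delta S_\tau|^p+\eps^p[\Delta V]^p\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:lin} with $\beta=(\lambda,\frac12(V+V'))$ and $f=\zeta'\cdot\Delta\lambda$, and use (F2). For (b), take $\beta=(\frac12(\lambda+\lambda'),0)$. Here
\[
|f|\le\tfrac12\Big(\big(\ov{|V|^2}\big)^{1/2}+\big(\ov{|V'|^2}\big)^{1/2}\Big)\big(\ov{|\Delta V|^2}\big)^{1/2}.
\]
Now use (F2) and Jensen's inequality $\big(\ov{[\Delta V]^2}\big)^{p/2}\le\ov{[\Delta V]^p}$.
\end{proof}

Fix $\eps\in(0,1]$ with $C_1^2\eps^p\le\frac12$. We call an interval $[\sigma,\tau]$ with common endpoints \emph{short} if $V^\lambda$ satisfies \eqref{eq:small} for every $\lambda\in\sB$. The next lemma supplies short intervals, and it will also supply compactness.

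\begin{lemma}\label{lem:short}
There are constants $C,\delta>0$ with the following properties. Let $g\in\sL_L$ and $D_t:=\E^0_t|G-g|$, and let $\sigma\le\tau$ be common stopping times.
\begin{enumerate}
\item[(a)] For $\lambda\in\sB$, the variable $X^{\lambda,g}_\tau$ has a version in $\sL_L$, and $\ov{|X^\lambda_\tau-X^{\lambda,g}_\tau|^p}\le CD_\tau$.
\item[(b)] If $D\le2\delta$ on $[\sigma,\tau)$ and $\tau-\sigma\le\delta/L^2$, then $[\sigma,\tau]$ is short.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\eta=(\theta,w)\in\Omega^1$, freeze the individual past by setting
\[
g^\eta:=g\big(\omega^0,\theta,\,w_{\cdot\wedge\tau}+W_{\cdot\vee\tau}-W_\tau\big).
\]
The equation for $X^{\lambda,g^\eta}$ can be solved in the filtration generated by $B$ and $W_{\cdot\vee\tau}-W_\tau$, because $\lambda$ is common. By uniqueness, $u_\eta:=X^{\lambda,g^\eta}_\tau$ is $\sF^0_\tau$-measurable. Put $x_\tau:=(\vartheta,W_{\cdot\wedge\tau})$. We have $|g-g^\eta|\le L\dist(x_\tau,\eta)$, and this bound is $\sF_\tau$-measurable. Hence
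\[
|X^{\lambda,g}_\tau-u_\eta|\le L\dist(x_\tau,\eta).
\]
With $\eta$ ranging over a countable dense set, define
\[
u(x):=M\wedge\inf_\eta\big(u_\eta+L\dist(x,\eta)\big).
\]
This is an $\sF^0_\tau$-measurable random $L$-Lipschitz function, and $X^{\lambda,g}_\tau=u(x_\tau)$. The first claim follows. By \eqref{eq:E1} on $[\tau,T]$,
\begin{equation}\label{eq:approx}
|X^\lambda_\tau-X^{\lambda,g}_\tau|^p\le C\,\E_\tau|G-g| ,
\end{equation}
and averaging gives the second claim.

(b) Let $\upsilon\in[\sigma,\tau]$ be a common stopping time. The variable $u(x_\upsilon)$ is $\sF_\upsilon\vee\sF^0_\tau$-measurable. After $\upsilon$, its $\bQ^\lambda$-martingale therefore has no $dW$ term, and so it follows \eqref{eq:X} with $V=0$. Compare it with $X^\lambda$, using \eqref{eq:E1} and \eqref{eq:approx}:
\[
\E_\upsilon[V^\lambda]^p_{\upsilon,\tau}
\le C\,\E_\upsilon\Big(|G-g|+L^p\sup_{\upsilon\le t\le\tau}|W_t-W_\upsilon|^p\Big)
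\le C\big(\E_\upsilon|G-g|+\delta^{p/2}\big).
\]
Apply $\E^0_\upsilon$ and Jensen's inequality. Since $D_\upsilon\le2\delta$ on $\{\upsilon<\tau\}$, we get
\[
\E^0_\upsilon\int_\upsilon^\tau\ov{|V^\lambda|^2}\,dt\le C(\delta+\delta^{p/2})^{2/p}.
\]
This is at most $\eps^2$ once $\delta$ is small.
\end{proof}

A \emph{truncated equilibrium on $[\sigma,T]$} consists of a common stopping time $\rho\ge\sigma$ and common processes $(S,\lambda)\in\sS^\infty\times\bmo$ such that, on $[\sigma,T]$,
\begin{equation}\label{eq:trunc}
dS=\lambda\cdot dB+\tfrac12\Big(|\lambda|^2+1_{\{t\le\rho\}}\ov{|V^\lambda|^2}\Big)dt,\qquad S_T=\ov G .
\end{equation}
We set $\lambda=0$ before $\sigma$. For $\rho=\sigma$, one is given by $S_t=-\log\E_te^{-\ov G}$. For $\sigma=0$ and $\rho=T$, we recover \eqref{eq:S}--\eqref{eq:X}.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[(a)] Every truncated equilibrium satisfies $-3M\le S\le M$ and $\|\lambda\|^2_\bmo\le8M$.
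\item[(b)] If $[\sigma,\tau]$ is short, every truncated equilibrium on $[\tau,T]$ extends to $[\sigma,T]$ with the same $\rho$.
\item[(c)] There is a constant $\Lambda\ge1$ such that, if $[\sigma,\tau]$ is short, any two truncated equilibria on $[\sigma,T]$ with $\rho,\rho'\ge\tau$ satisfy
\[
\E^0_\sigma\big(|\Delta S_\sigma|^p+|\Delta X_\sigma|^p+[\Delta\lambda]^p_{\sigma,\tau}\big)
\le\Lambda^p\,\E^0_\sigma\big(|\Delta S_\tau|^p+|\Delta X_\tau|^p\big),
\]
where $X=X^\lambda$ and $X'=X^{\lambda'}$. They may belong to different endowments bounded by $M$, provided the interval is short for both.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We adapt the a priori bounds of \cite{KXZ,XZ}. The process $S$ is a submartingale, so $S\le M$. On $[\rho,T]$, the process $e^{-S}$ is a martingale, so $S\ge-M$ there. On $[\sigma,\rho]$, the process $Y=S+X^\lambda-\ov{X^\lambda}$ follows \eqref{eq:ind}. Thus $e^{-Y}$ is bounded and has drift $\frac12e^{-Y}|Z-\lambda|^2\ge0$. Since $Y_\rho\ge-3M$, we get $Y\ge-3M$, and so $S=\ov Y\ge-3M$. Finally, $\frac12\E_\upsilon[\lambda]^2_{\upsilon,T}\le\E_\upsilon S_T-S_\upsilon\le4M$ for stopping times $\upsilon\geq\sigma$.

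(b) Consider the common processes $\lambda$ that vanish before $\sigma$, equal the given process after $\tau$, and satisfy $\|\lambda1_{(\sigma,\tau]}\|^2_\bmo\le8M+2$. They belong to $\sB$ and all have the same $X^\lambda_\tau$. By Fatou's lemma, they form a complete space under the distance $\|[\Delta\lambda]_{\sigma,\tau}\|_p$. For such $\lambda$, define on $[\sigma,\tau]$
\[
\widetilde S_t:=-\log\E_t\exp\Big(-S_\tau+\frac12\int_t^\tau\ov{|V^\lambda|^2}\,du\Big).
\]
Shortness and (F1) give $-3M-\log2\le\widetilde S\le M$. By martingale representation,
\[
d\widetilde S=\widetilde\lambda\cdot dB+\tfrac12\big(|\widetilde\lambda|^2+\ov{|V^\lambda|^2}\big)dt
\]
for a common $\widetilde\lambda$. As in (a), $\|\widetilde\lambda1_{(\sigma,\tau]}\|^2_\bmo\le8M+2\log2$. Thus $\lambda\mapsto\widetilde\lambda$ maps our space into itself. By \eqref{eq:E1} and \eqref{eq:E2},
\[
\E[\Delta\widetilde\lambda]^p\le C_1^2\eps^p\,\E[\Delta\lambda]^p\le\tfrac12\E[\Delta\lambda]^p .
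\]
The fixed point of this contraction is the required extension.

(c) Insert \eqref{eq:E1} into \eqref{eq:E2} and absorb the term $\frac12\E^0_\sigma[\Delta\lambda]^p$. This bounds $\Delta S_\sigma$ and $\Delta\lambda$. Then \eqref{eq:E1} bounds $\Delta X_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\emph{Choosing the intervals.} Finite sums $\sum_i1_{A_i}(\omega^0)\varphi_i(\omega^1)$, with $\varphi_i$ bounded and Lipschitz, are dense in $L^1$. After truncation at $\pm M$, we obtain $g_j\in\sL_{L_j}$ with $\E|G-g_j|\le2^{-j}$. Let $D^j_t:=\E^0_t|G-g_j|$. Doob's inequality and the Borel--Cantelli lemma give $\sup_tD^j_t\to0$ a.s. Define
\[
\sigma_0:=0,\qquad \sigma_{j+1}:=\inf\{t\ge\sigma_j:D^j_t\ge2\delta\}\wedge T .
\]
Almost surely, $\sigma_j=T$ for large $j$. Subdivide $[\sigma_j,\sigma_{j+1}]$ at the times $(\sigma_j+i\delta/L_j^2)\wedge\sigma_{j+1}$, for $1\le i\le\lceil TL_j^2/\delta\rceil$. Listing these in order gives common stopping times $0=\tau_0\le\tau_1\le\cdots$ that are a.s.\ eventually equal to $T$. Each $[\tau_k,\tau_{k+1}]$ is short by Lemma~\ref{lem:short}(b).

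\medskip\noindent\emph{Pathwise compactness.} The \emph{$k$th state} of a truncated equilibrium is $(S_{\tau_k},X^\lambda_{\tau_k})$. We regard it as an $\sF^0_{\tau_k}$-measurable random element of the separable Banach space $\R\times L^p(\bP^1)$, with norm $\|(s,x)\|=(|s|^p+\ov{|x|^p})^{1/p}$. All states are uniformly bounded.

Applying Lemma~\ref{lem:step}(b) $m$ times gives a truncated equilibrium on $[0,T]$ with $\rho=\tau_m$. Let $y^m_k$ be its $k$th state. The $L$-Lipschitz functions bounded by $M$ form a compact subset of $L^p(\bP^1)$, by tightness and the Arzel\`a--Ascoli theorem. By Lemma~\ref{lem:short}(a), almost surely and for all $m$ and $j$, the second component of $y^m_k$ lies within $(CD^j_{\tau_k})^{1/p}$ of this set for $L=L_j$. Since $D^j_{\tau_k}\to0$, the sequence $(y^m_k(\omega^0))_m$ is relatively compact for a.e.\ $\omega^0$.

Its set $K_k(\omega^0)$ of cluster points is therefore nonempty and compact, and $\dist(y^m_k,K_k)\to0$ a.s. The identity $\dist(y,K_k)=\liminf_m\|y^m_k-y\|$ shows that $K_k$ is an $\sF^0_{\tau_k}$-measurable random set. Let $\sK_k$ be the set of its $\sF^0_{\tau_k}$-measurable selections. By the Kuratowski--Ryll-Nardzewski theorem, we can choose a nearest point $\widehat y^{\,m}_k\in\sK_k$ to $y^m_k$.

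\medskip\noindent\emph{Joining consecutive cluster sets.} We claim that for each $z\in\sK_k$ and $\eta>0$, there are $z'\in\sK_{k+1}$ and a truncated equilibrium on $[\tau_k,T]$, with $\rho\ge\tau_{k+1}$, whose $k$th and $(k+1)$st states are within $\eta$ of $z$ and $z'$ in $L^p(\bP^0)$.

For $n>k$, let $m_n$ be the first $m\ge n$ with $\|y^m_k-z\|\le1/n$. This index is a.s.\ finite and $\sF^0_{\tau_k}$-measurable. On $\{m_n=m\}$, follow the $m$th truncated equilibrium from $\tau_k$ onward. The pasted processes satisfy the bounds of Lemma~\ref{lem:step}(a). By \eqref{eq:E1}, the associated $(X^\lambda,V^\lambda)$ are pasted in the same way. We therefore have a truncated equilibrium with $\rho=\tau_{m_n}$. Its $k$th state is within $1/n$ of $z$. Moreover, $\widehat y^{\,m_n}_{k+1}\in\sK_{k+1}$, and $\|y^{m_n}_{k+1}-\widehat y^{\,m_n}_{k+1}\|\to0$ a.s.\ because $m_n\to\infty$. Bounded convergence proves the claim.

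\medskip\noindent\emph{A Cauchy sequence.} Start from any $z_0\in\sK_0$, and apply the claim successively with $\eta_k=(2\Lambda)^{-k}$. We obtain $z_k\in\sK_k$ and truncated equilibria $(S^k,\lambda^k,\rho_k)$ on $[\tau_k,T]$ with $\rho_k\ge\tau_{k+1}$. Extend each of them to $[0,T]$ by Lemma~\ref{lem:step}(b).

The $(k+1)$st states of the $k$th and $(k+1)$st equilibria are both within $\eta_k$ of $z_{k+1}$. Iterating Lemma~\ref{lem:step}(c) backward from $\tau_{k+1}$ gives
\[
\big\|[\lambda^{k+1}-\lambda^k]_{0,\tau_{k+1}}\big\|_p\le(k+1)\Lambda^{k+1}\cdot2\eta_k=2\Lambda(k+1)2^{-k}.
\]
Together with (F2), this shows that for $l>k$,
\[
\big\|[\lambda^l-\lambda^k]_{0,T}\big\|_p\le2\Lambda\sum_{i\ge k}(i+1)2^{-i}+C\,\bP(\tau_k<T)^{1/p}.
\]
The right side tends to zero as $k\to\infty$.

\medskip\noindent\emph{Removing the truncation.} Let $\lambda$ be the limit. It is common, and it lies in $\sB$ by Fatou's lemma. By \eqref{eq:E1}, $\|[V^{\lambda^k}-V^\lambda]_{0,T}\|_p\to0$. Also, $\rho_k=T$ eventually, a.s. Each term in the integrated form of \eqref{eq:trunc} thus converges uniformly in probability. So $S^k$ converges to a common continuous process $S$ that satisfies $|S|\le3M$ and solves \eqref{eq:S}. Theorem~\ref{thm:char} completes the proof.
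\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Take $\delta$ from Lemma~\ref{lem:short}, and let $\lambda,\lambda'$ be equilibria. Both are truncated equilibria with $\rho=T$. For $g\in\sL_L$, put $A:=\{\ov{|G-g|}>\delta\}$ and $\sigma:=\inf\{t:D_t\ge2\delta\}\wedge T$. Since $D_t\le\delta+2M\,\bP(A\,|\,\sF^0_t)$, Doob's inequality gives $\bP(\sigma<T)\le2M\,\bP(A)/\delta$.

The interval $[0,\sigma]$ is the union of $n=\lceil TL^2/\delta\rceil$ consecutive short intervals. The differences $\Delta S_\sigma$ and $\Delta X_\sigma$ are bounded by $4M$ and vanish on $\{\sigma=T\}$. We use Lemma~\ref{lem:step}(c) before $\sigma$ and (F2) after $\sigma$ to obtain
\[
\big\|[\Delta\lambda]_{0,T}\big\|_p\le C(n\Lambda^n+1)\,\bP(\sigma<T)^{1/p}.
\]
Taking the infimum over $g$ gives $\E[\Delta\lambda]^p_{0,T}\le Ce^{cL^2}\Gamma(L)$ for all $L\ge1$, with a suitable $c$. The hypothesis now forces $\lambda=\lambda'$.
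\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Let $L\ge1$ be a Lipschitz constant of $G$. Then $\Gamma$ vanishes on $[L,\infty)$, so the equilibrium is unique. Constants may now depend on all of the data, but not on $N$ or on the solution of \eqref{eq:N}.

\medskip\noindent\emph{Regularity of the mean-field solution.} We first show that $\beta:=|\lambda|+|Z|+|V|$ satisfies
\begin{equation}\label{eq:slice}
\|\beta\,1_{(s,t]}\|^2_\bmo\le C(t-s),\qquad 0\le s<t\le T .
\end{equation}
For endowments in $\sL_L$, all deterministic intervals of length at most $\delta/L^2$ are short. Iterating Lemma~\ref{lem:step}(c), and then using \eqref{eq:E1}, we see that the equilibria for two such endowments satisfy
\begin{equation}\label{eq:lipG}
|\Delta S_t|^p+|\Delta X_t|^p\le C\big(\E^0_t|\Delta G|^p+\E_t|\Delta G|^p\big).
\end{equation}
For $b\in\Omega^0$, let $G^b:=G(b_{\cdot\wedge t}+B_{\cdot\vee t}-B_t,\omega^1)$. On $[t,T]$, its equilibrium is obtained by finitely many applications of Lemma~\ref{lem:step}(b). Start each contraction at zero. Every iterate then depends on $B$ only through its increments after $t$. Hence $S^b_t$ is a constant and $X^b_t$ depends only on $\omega^1$. By the proof of Lemma~\ref{lem:short}(a), $X^b_t$ is an $L$-Lipschitz function of $(\vartheta,W_{\cdot\wedge t})$. By \eqref{eq:lipG},
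\[
|S_t-S^b_t|+|X_t-X^b_t|\le C\sup_{u\le t}|B_u-b_u| .
\]
The infimum construction of that proof, now over a countable dense set of $b$, shows that $S_t$ and $X_t$ are $C$-Lipschitz functions of $(B_{\cdot\wedge t},\vartheta,W_{\cdot\wedge t})$.

For a stopping time $\upsilon\in[s,t]$, evaluate these functions at the paths stopped at $\upsilon$. This gives bounded $\sF_\upsilon$-measurable variables $s_*,x_*$ with
\[
\E_\upsilon\big(|S_t-s_*|^p+|X_t-x_*|^p\big)\le C(t-s)^{p/2}.
\]
Lemma~\ref{lem:lin}, applied to $X-x_*$ with $f=0$, gives the bound \eqref{eq:slice} for $\zeta$ and $V$. Applied to $S-s_*$ with $f=\frac12\ov{|V|^2}$, and combined with (F2), it gives the bound for $\lambda$. Since $Z=\lambda+\zeta-\ov\zeta$, we have proved \eqref{eq:slice}. This estimate does not depend on the weighting of types, and we now return to the original $\bP^1$.

\medskip\noindent\emph{Bounds uniform in $N$.} In \eqref{eq:N}, the process $e^{-Y^i}$ has drift $\frac12e^{-Y^i}|Z^i-\lambda^N|^2$, and $\langle Y\rangle$ has drift $\frac12|\lambda^N|^2+\frac12\langle|V|^2\rangle$. Thus $Y^i\ge-M$ and $\langle Y\rangle\le M$. Each $Y^i-Y^j$ is a martingale under an equivalent measure, so it is bounded by $2M$. Hence $|Y^i|\le3M$. The drifts of $\langle Y\rangle$, $e^{-Y^i}$ and $Y^i$ now give, in turn, uniform $\bmo$ bounds for $\lambda^N$, $Z^i$ and $V^i$.

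\medskip\noindent\emph{Comparing the two economies.} Let $(\widehat Y^i,\widehat Z^i,\widehat V^i,\beta^i)$ be the copy of $(Y,Z,V,\beta)$ driven by $(\omega^0,\omega^i)$. We regard $\widehat V^i$ as an integrand for $\mathbf W$. The strategies $(\lambda-\widehat Z^i)/\alpha_i$ are independent and centered given $B$. Therefore $\chi:=\langle\widehat Z\rangle-\lambda$ satisfies $\E[\chi]^2_{0,T}\le C/N$. Put
\[
U^i:=Y^i-\widehat Y^i,\quad z^i:=Z^i-\widehat Z^i,\quad v^i:=V^i-\widehat V^i,\quad \ell:=\lambda^N-\lambda=\langle z\rangle+\chi ,
\]
and $J^i:=|\ell|^2+|z^i|^2+|v^i|^2$. The drift of $U^i$ is $a^i+b^i$, where
\[
a^i:=\lambda\cdot z^i+\widehat V^i\cdot v^i+(\widehat Z^i-\lambda)\cdot\ell,\qquad
b^i:=\ell\cdot z^i-\tfrac12|\ell|^2+\tfrac12|v^i|^2 .
\]
In the spirit of the Lyapunov functions of \cite{XZ}, let $\varphi(x):=e^{-x}-1+x$. By It\^o's formula, the drift of $\langle\varphi(U)\rangle$ is
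\[
\langle\varphi'(U)a\rangle+\tfrac12|\ell|^2-\ell\cdot\chi+\tfrac12\langle|v|^2\rangle+\tfrac12\big\langle e^{-U}|z-\ell|^2\big\rangle .
\]
We have $|U^i|\le6M$, $|\varphi'(U^i)|\le C|U^i|$ and $|a^i|\le C\beta^i\sqrt{J^i}$. So this drift is at least
\[
C^{-1}\langle J\rangle-C|\chi|^2-C\langle U^2\beta^2\rangle .
\]
On the range of $U^i$, the function $\varphi(x)$ is comparable to $x^2$. Integrating over $[s,t]$ and using (F2) with \eqref{eq:slice}, we obtain
\begin{equation}\label{eq:gron}
\E\langle U_s^2\rangle+\E\int_s^t\langle J\rangle\,du
\le C\Big(\E\langle U_t^2\rangle+\frac1N+(t-s)\,\E\big\langle\sup_{[s,t]}U^2\big\rangle\Big).
\end{equation}
Next, $|a^i+b^i|\le C(\beta^i+\sqrt{J^i})\sqrt{J^i}$, and $\beta^i+\sqrt{J^i}$ is uniformly bounded in $\bmo$. Doob's inequality and (F2) give
\[
\E_0\sup_{[s,t]}|U^i|^2\le C\,\E_0\Big(|U^i_t|^2+\int_s^tJ^i\,du\Big).
\]
The weights in $\langle\cdot\rangle$ are known at time zero, so we may average this inequality and insert it into \eqref{eq:gron}. There is then an $h>0$, independent of $N$, such that for $t-s\le h$,
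\[
\E\langle U_s^2\rangle+\frac12\,\E\int_s^t\langle J\rangle\,du\le C\Big(\E\langle U_t^2\rangle+\frac1N\Big).
\]
Since $U^i_T=0$, backward induction over $\lceil T/h\rceil$ intervals gives $\E\int_0^T|\ell|^2dt\le C/N$.
\end{proof}

\end{document}
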